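\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Str}{Str}
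\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Localization of $\eta$-forms]
{A short proof of the localization formula for Bismut-Cheeger $\eta$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localization formula of Liu and Ma for
equivariant $\eta$-forms under a fiberwise torus action. Cutting and pasting
reduces the problem to a sphere bundle over the fixed point set, where the
variables separate. Both steps are linear deformations of a superconnection,
independent of the group element. The proof needs no differential K-theory,
adiabatic limit, Bismut-Lebeau localization or infinitesimal $\eta$-form.
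\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Liu and Ma \cite{LM20} showed that the equivariant $\eta$-invariant of a
spin$^c$ manifold with a circle action is determined by $\eta$-invariants of
the fixed point set, up to a rational function with integer coefficients. In
\cite{LM26} they extended this to torus actions and to the $\eta$-forms of
Bismut and Cheeger \cite{BC89}. We give a simpler proof of the main theorem of
\cite{LM26}.

Let $\T$ be an $m$-dimensional torus. Let $W\to B$ be an equivariant
submersion of closed $\T$-manifolds with fiber $Z$, the action on $B$ being
trivial. Fix an equivariant spin$^c$ structure on $TZ$ with line bundle $L$,
an invariant metric $g^{TZ}$, an invariant horizontal bundle $T^HW$, and an
invariant metric and unitary connection on $L$. A \textbf{geometric bundle}
is a $\Z_2$-graded equivariant Hermitian bundle $E=E_+\oplus E_-$ with
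invariant unitary connections on $E_\pm$. Together with the preceding data, a
geometric bundle on $W$ defines a \textbf{geometric family} $\mF=(W,E)$.
Families are added by disjoint union, and $\mF^{\op}$ is obtained by
exchanging $E_+$ and $E_-$.

Let $D$ be the fiberwise Dirac operator of $\mF$. A \textbf{perturbation} of
$\mF$ is a smooth family $\mA$ of bounded self-adjoint equivariant
pseudodifferential operators along the fibers, odd if $\dim Z$ is even, such
that $D+\mA$ is invertible. For each $g\in\T$ it determines an $\eta$-form
$\tilde\eta_g(\mF,\mA)$ on $B$; see \eqref{eq:eta}.

Put
\[
Y=W^{\T},\qquad \T^\circ=\{g\in\T: W^g=Y\}.
\]
Thus $\T^\circ$ is the set $\T^m\setminus A_{\T}$ of \cite{LM26}. Each
component $Y_\alpha$ of $Y$ fibers over $B$, say with fiber $X_\alpha$. Its
normal bundle is a sum $N_\alpha=\bigoplus_jN_{\alpha,j}$ of complex geometric
bundles on which $\T$ acts by weights $\beta_j$, and $\beta_j(g)\ne1$ for
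$g\in\T^\circ$. We give $Y_\alpha\to B$ the induced geometric data, with
spin$^c$ line bundle $L\otimes(\det N_\alpha)^{-1}$. The formula involves an
inverse of $\lambda_{-1}(N_\alpha^*)=\sum_i(-1)^i\Lambda^iN_\alpha^*$ in the
following sense.

\begin{defn}\label{d:null}
A geometric bundle $E$ on $Y_\alpha$ is \textbf{null} if there are an ungraded
geometric bundle $E'$ and an equivariant isomorphism
$E_+\oplus E'\simeq E_-\oplus E'$ such that the Chern-Simons form
$\widetilde{\ch}_g$ comparing the two connections is exact for all
$g\in\T^\circ$. A \textbf{geometric inverse} of $\lambda_{-1}(N_\alpha^*)$
consists of a geometric bundle $\mE_\alpha$ and of $\chi_\alpha\in R(\T)$
without zeros on $\T^\circ$, such that
$\lambda_{-1}(N_\alpha^*)\otimes\mE_\alpha-\chi_\alpha$ is null.
\end{defn}

The pairs $(\mE_\alpha,\chi_\alpha)$ of \cite{LM26} are geometric inverses,
for every truncation order allowed there; see Appendix \ref{sA}. Fix geometric
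inverses and set $\chi_0=\prod_\alpha\chi_\alpha$. For a geometric bundle $E$
on $W$ and $\chi'\in R(\T)$, put
\begin{equation}\label{eq:G}
\mF_M=(W,\chi'\chi_0E),\quad
\mF_M^{\T}=\sum_\alpha\Big(Y_\alpha,\chi'\frac{\chi_0}{\chi_\alpha}
\mE_\alpha\otimes E|_{Y_\alpha}\Big),\quad
\mG=\mF_M+(\mF_M^{\T})^{\op}.
\end{equation}

\begin{thm}[Liu-Ma {\cite[Th. 0.3]{LM26}}]\label{t:main}
There is $\chi'\in R(\T)$, without zeros on $\T^\circ$ and depending only on
the $\T$-manifold $W$, with the following property. For every $E$ the index of
$\mG$ vanishes, and for every perturbation $\mA$ of $\mG$ there is
$x\in K_{\T}^\bullet(B)$ such that, modulo exact forms,
\begin{equation}\label{eq:main}
\tilde\eta_g(\mG,\mA)=\ch_g(x)\qquad\text{for all }g\in\T^\circ.
\end{equation}
\end{thm}

Our $\chi'$ is given by the explicit formula \eqref{eq:chi}; other choices are
treated in Remark \ref{r:chi}. We do not assume that $B$ is connected or
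orientable, or that $Y$ is non-empty.

The proof in \cite{LM26} has two stages. The first obtains \eqref{eq:main} for
one $g$ at a time. It uses two models of $g$-equivariant differential
K-theory, the functoriality of $\eta$-forms \cite{Liu21}, and the embedding
formula of \cite{Liu19}, which rests on Bismut-Lebeau localization. The second
stage shows that $x$ can be chosen independently of $g$. It combines the
comparison theorem for infinitesimal $\eta$-forms \cite{LM22} with analytic
continuation.

We use none of these results. We work modulo the families which satisfy
\eqref{eq:main}, and none of our deformations depends on $g$, so the second
stage disappears. The case of the embedding formula that we need is proved
directly, by applying one deformation lemma twice. The first deformation moves
a neighborhood of $Y$ from $W$ into a sphere bundle. It contributes nothing
because it is supported where $g$ has no fixed point. The second separates the
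variables on the sphere bundle. It contributes nothing by a count of degrees.
Our inputs are the equivariant local family index theorem, Bismut's
Lichnerowicz formula, the ordinary heat kernel expansion, the Atiyah-Bott
formula on a sphere, and the Thom isomorphism.

The outline is that of the K-theory proofs of the index theorem and of its
localization \cite{AS68,ASe68}. The embedding formula for $\eta$-invariants is
due to Bismut and Zhang \cite{BZ93}. Zhang \cite{Z05} and Feng, Xu and Zhang
\cite{FXZ09} reproved it without Bismut-Lebeau estimates, for a single
manifold without group action, by means of the mod $k$ index theorem. As in
\cite{FXZ09}, we study a defect which is independent of the geometry. The
rotation used for cutting and pasting is Bunke's \cite{Bu95a,Bu95b}. The
symmetry on the sphere bundle is the one by which Higson and Roe \cite{HR10}
treat relative $\eta$-invariants under Baum-Douglas bundle modification, and
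the degrees are Getzler's \cite{Ge86}. Our group of families is a reduced form
of the construction of Bunke and Schick \cite{BS09}. What we add is the
estimate \eqref{eq:est} for the Bismut superconnection, and the observation
that these devices then prove the whole theorem, for all $g$ at once.

Section \ref{s1} contains the general facts on $\eta$-forms. We prove the
embedding formula in Section \ref{s2} and Theorem \ref{t:main} in Section
\ref{s3}.

\medskip
\noindent\textbf{Notations.}
We write $\equiv$ for equality modulo exact forms on $B$. Brackets of
operators are supercommutators, and $\omega_{[p]}$ is the part of $\omega$ of
degree $p$ on $B$. An element of $R(\T)$ is identified with its character and
with a graded trivial geometric bundle. We calculate with geometric bundles in
the Grothendieck ring of equivariant Hermitian bundles with connection. The
null bundles form an ideal in this ring, and their forms $\ch_g$ vanish for
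$g\in\T^\circ$.

\section{Equivariant $\eta$-forms}\label{s1}

Section \ref{s11} recalls the definition of the $\eta$-form, and Section
\ref{s12} describes its dependence on the perturbation. Section \ref{s13}
contains the deformation lemma and defines the group in which we calculate.

\subsection{Definition and transgression}\label{s11}

Even and odd dimensional fibers are treated separately, so we fix the parity
of $\dim Z$. Let $\cE\to B$ be the bundle of fiberwise sections of
$\mS_Z\otimes E$, where $\mS_Z$ is the spinor bundle. It carries the Bismut
superconnection \cite{Bi86}, \cite[Ch. 10]{BGV}
\[
\B=D+\nabla^{\cE,u}-\tfrac14c(T),\qquad T(U,V)=-P^{TZ}[U^H,V^H].
\]
In the even case $\cE$ is graded and $\Str$ is the supertrace. In the odd case
$\cE$ is ungraded, all conditions on gradings are to be ignored, and we use
Quillen's convention \cite{Q85}. That is, Clifford multiplications,
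perturbations and the other operators which would be odd carry a factor
$\sigma$, which anticommutes with odd forms and satisfies $\sigma^2=1$, and
$\Str[a+b\sigma]=\tr[b]$.

In both cases we realize $\mF^{\op}$ on the bundle $\cE^{\op}$, which is $\cE$
with its grading reversed, by changing the sign of Clifford multiplication.
For any superconnection we accordingly put
\[
\B^{\op}=\sum_p(-1)^{p+1}\B_{[p]},\qquad \B_t=\sum_pt^{(1-p)/2}\B_{[p]}.
\]
Passing to $(\cE^{\op},\B^{\op})$ changes the sign of $\Str[ge^{-\B^2}]$. For
graded $E$, the pair $(\cE,\B)$ is that of $(W,E_+)+(W,E_-)^{\op}$.

Fix a smooth function $f$ with $f(t)=0$ for $t\le1$ and $f(t)=\sqrt t$ for
$t\ge4$. Let $\psi$ multiply forms of degree $2k$ by $(2\pi i)^{-k}$, and
forms of degree $2k+1$ by $\pi^{-1/2}(2\pi i)^{-k}$. Then
\begin{equation}\label{eq:eta}
\tilde\eta_g(\mF,\mA)=\tilde\eta_g(\B,\mA)=-\int_0^\infty\Big\{\psi\Str\big[
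g\exp\big(-(\B_t+f(t)\mA+dt\,\partial_t)^2\big)\big]\Big\}^{dt}dt,
\end{equation}
where $\{\cdot\}^{dt}$ is the coefficient of $dt$. By the equivariant local
family index theorem \cite{Bi86,KLM00}, the integral converges and
\begin{equation}\label{eq:d}
d\tilde\eta_g(\mF,\mA)=\int_{Z^g}\td_g(TZ)\ch_g(E);
\end{equation}
see \cite[Def. 3.12, (3.66)]{Liu21}. This statement is local on the base. The
spin$^c$ Todd form $\td_g(TZ)$ depends only on the restrictions of
$\nabla^{TZ}$ and $\nabla^L$ to $W^g$. From its definition, for
$g\in\T^\circ$,
\begin{equation}\label{eq:td}
\td_g(TZ)\ch_g(\lambda_{-1}(N_\alpha^*))=\td_g(TX_\alpha)
\quad\text{on }Y_\alpha.
\end{equation}

We also use \eqref{eq:eta} for other superconnections, and allow summands of
finite rank in $\cE$. Let $\B_s=\B_0+s\Theta$, $0\le s\le1$. Here $\Theta$ is
an odd equivariant form on $B$, with values in operators that are bounded on
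every Sobolev space, and $\Theta_{[0]}$ is self-adjoint. Let $\mA_s$ be a
smooth path of perturbations of $D_s=\B_{s,[0]}$. If the two $\eta$-integrals
and the limit below converge, then
\begin{equation}\label{eq:tr}
\tilde\eta_g(\B_1,\mA_1)-\tilde\eta_g(\B_0,\mA_0)\equiv
-\lim_{t\to0}\int_{s\in[0,1]}\psi\Str\big[g\,ds\,\Theta_t\,
e^{-\B_{s,t}^2}\big].
\end{equation}
To see this, add $ds\,\partial_s$ to the superconnection in \eqref{eq:eta},
and apply Stokes' formula on $[0,1]\times[t,\infty)$ to the resulting closed
form. Since $D_s+\mA_s$ is invertible, the finite Duhamel expansion in the
form degree shows that this form decays exponentially at infinity. One may let
$t\to0$ because a smooth uniform limit of exact forms is exact. Taking
$\Theta=0$ shows that homotopic perturbations have the same $\eta$-form modulo
exact forms.

\subsection{Change of perturbation}\label{s12}

The next lemma is known from the theory of spectral sections and higher
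spectral flow \cite{MP97,DZ98,Liu21}. We include a proof by linear algebra.

\begin{lemma}\label{l:pert}
If $\mA_0$ and $\mA_1$ are perturbations of $\mF$, there is
$x\in K_\T^\bullet(B)$ such that
$\tilde\eta_g(\mF,\mA_1)-\tilde\eta_g(\mF,\mA_0)\equiv\ch_g(x)$ for all
$g\in\T$.
\end{lemma}

\begin{proof}
Put $Q_i=D+\mA_i$ and $R=\mA_1-\mA_0$. By homotopy invariance we may make a
change of $R$ which is small in the norm of operators $H^1\to L^2$. First
replace $R$ by $e^{-\var D^2}Re^{-\var D^2}$. Then approximate its smooth
kernel by a finite sum $\sum u_i\otimes v_i^*$, where $u_i,v_i$ are smooth
sections over $W$ which are weight vectors. Averaging over $\T$ and taking the
odd self-adjoint part, we arrive at
\[
R=uv^*+vu^*=\rho J\rho^*,\qquad \rho=(u,v):V=B\times(M\oplus M)\to\cE.
\]
Here $M$ is a finite dimensional unitary representation, $\rho$ is
equivariant, and $J$ exchanges the two copies of $M$. In the even case these
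copies define a grading of $V$, for which $\rho$ and $J$ are odd.

Give $\cE\oplus V$ the superconnection $\B\oplus d$, and put
\[
Q=\begin{pmatrix}Q_0&\rho\\ \rho^*&-J\end{pmatrix},\qquad
U_1=\begin{pmatrix}1&0\\ J\rho^*&1\end{pmatrix},\qquad
U_0=\begin{pmatrix}1&-Q_0^{-1}\rho\\0&1\end{pmatrix}.
\]
Then $U_1^*QU_1=Q_1\oplus(-J)$ and $U_0^*QU_0=Q_0\oplus\ell$, where
$\ell=-J-\rho^*Q_0^{-1}\rho$. In particular $Q$ and $\ell$ are invertible.
Shrinking the off-diagonal entries of $U_0$ and $U_1$ to zero gives homotopies
of perturbations. Hence
\begin{equation}\label{eq:fin}
\tilde\eta_g(\mF,\mA_1)-\tilde\eta_g(\mF,\mA_0)\equiv
\tilde\eta_g(d,\ell)-\tilde\eta_g(d,-J).
\end{equation}
After a further homotopy, $\ell^2=1$.

In the even case $\ell$ is given by an equivariant unitary $h:V_+\to V_-$. It
commutes with $\nabla=(h^{-1}\circ d\circ h)\oplus d$, and
$\tilde\eta_g(\nabla,\ell)=0$ because $\ell$ is odd. By \eqref{eq:tr},
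$\tilde\eta_g(d,\ell)\equiv-\widetilde{\ch}_g(d,h^{-1}\circ d\circ h)$. Up to
sign, this is the Chern character of $[h]\in K^1_\T(B)$.

In the odd case take any invariant unitary connection $\nabla$ commuting with
$\ell$. For the path from $d$ to $\nabla$ the right side of \eqref{eq:tr}
contains no $\sigma$, so it vanishes. Evaluating the Gaussian integral in
\eqref{eq:eta} gives
\[
\tilde\eta_g(d,\ell)\equiv\tilde\eta_g(\nabla,\ell)
=\ch_g(\ker(\ell-1))-\tfrac12\ch_g(V).
\]
The same formulas apply to $-J$. So in both cases the right side of
\eqref{eq:fin} has the required form.
\end{proof}

\subsection{Negligible families}\label{s13}

\begin{defn}
A geometric family $\mF$ is \textbf{negligible} if there are a perturbation
$\mA$ and $x\in K_\T^\bullet(B)$ such that
$\tilde\eta_g(\mF,\mA)\equiv\ch_g(x)$ for all $g\in\T^\circ$.
\end{defn}

By Lemma \ref{l:pert}, every perturbation of a negligible family has this
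property.

\begin{lemma}[Deformation lemma]\label{l:def}
Let $\B_s=\B_0+s\Theta$ be as in \eqref{eq:tr}, with $\B_1$ the Bismut
superconnection of a geometric family $\mF$. Assume the following.
\begin{enumerate}
\item There is an equivariant unitary splitting
$\cE=\cE'\oplus\cE'^{\,\op}$, preserving smooth sections, in which
\[
\B_0=\begin{pmatrix}\B'&P\\P&\B'^{\,\op}\end{pmatrix},
\]
where $P\ge0$ is a fiberwise operator commuting with $\B'_{[0]}$.
\item For each $g\in\T^\circ$, $\Str[g\Theta_te^{-\B_{s,t}^2}]\to0$ as
$t\to0$, uniformly on $[0,1]\times B$.
\end{enumerate}
Then $\mF$ has a smoothing perturbation $\mA$ with
$\tilde\eta_g(\mF,\mA)\equiv0$ for all $g\in\T^\circ$. In particular $\mF$ is
negligible.
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\lambda>\sup_B\|\Theta_{[0]}\|$. Since
$(D_0+\lambda J)^2=D_0^2+2\lambda P+\lambda^2\ge\lambda^2$, all the operators
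$D_s+\lambda J$ are invertible. The operator $D_0^2$ is diagonal with two
equal entries, so
\[
\mA=\lambda Je^{-\var D_0^2}
\]
is self-adjoint and smoothing. As $\var\to0$ it tends to $\lambda J$ in the
norm of operators $H^1\to L^2$, uniformly on $B$. For small $\var$ it is
therefore a perturbation of every $D_s$.

The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is an
isomorphism $\cE\to\cE^{\op}$ which carries $\B_{0,t}+f(t)\mA$ to its
opposite. Thus the integrand of $\tilde\eta_g(\B_0,\mA)$ equals its own
negative, and vanishes. Now apply \eqref{eq:tr}.
\end{proof}

The case $\Theta=P=0$ shows that $\mF+\mF^{\op}$ is negligible; a perturbation
of this shape is used for that case in \cite[Lemma 2.7]{LM26}. Call two
families equivalent if they become isomorphic after a negligible family is
added to each. The classes $[\mF]=[W,E]$ form an abelian group $\mK$, with
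$-[\mF]=[\mF^{\op}]$. The same case of Lemma \ref{l:def} shows that $[W,E]$ is
additive in $E$. Tensoring with a representation multiplies $\tilde\eta_g$ by
its character, so $\mK$ is an $R(\T)$-module. Since the index and the
$\eta$-form are additive, Lemma \ref{l:pert} gives:
\begin{equation}\label{eq:zero}
\begin{gathered}
\text{if $[\mG]=0$, then the index of $\mG$ vanishes,}\\
\text{and every perturbation of $\mG$ satisfies \eqref{eq:main} for some $x$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:var}
Let $\mF_s$, $0\le s\le1$, be obtained by varying smoothly the metrics,
connections and horizontal bundle of a geometric family. Regard it as a family
over $[0,1]\times B$. If
\begin{equation}\label{eq:var}
\int_{[0,1]}\int_{Z^g}\td_g(TZ)\ch_g(E)\equiv0
\quad\text{for all }g\in\T^\circ,
\end{equation}
then $[\mF_0]=[\mF_1]$. In particular $[Y_\alpha,E]=0$ if $E$ is null.
\end{lemma}

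\begin{proof}
For each $a\in[0,1]$, the family $\mF_a+\mF_a^{\op}$ has a smoothing
perturbation with exact $\eta$-form. Invertibility is an open condition, so it
extends to a path of perturbations of $\mF_s+\mF_a^{\op}$ for $s$ near $a$.
By \eqref{eq:d}, the $\eta$-form at $s$ is, modulo exact forms, the integral
in \eqref{eq:var} taken from $a$ to $s$. By compactness, and passing to
opposite families where necessary, we find $0=s_0<\dots<s_k=1$ such that
$\sum_i(\mF_{s_i}+\mF_{s_{i-1}}^{\op})$ has a perturbation whose $\eta$-form
is the whole integral, modulo exact forms. This sum is therefore negligible,
and its class is $[\mF_1]-[\mF_0]$.

For a null bundle, join the two metrics and connections in Definition
\ref{d:null}. The integral is then
$\int_{X_\alpha}\td_g(TX_\alpha)\widetilde{\ch}_g$, which is exact.
\end{proof}

\section{The embedding formula}\label{s2}

We apply Lemma \ref{l:def} to cutting and pasting in Section \ref{s21}, and to
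sphere bundles in Section \ref{s22}. Section \ref{s23} combines the two
results.

\subsection{Cutting and pasting}\label{s21}

Let $U_1,U_2,U_1',U_2'$ be compact families with boundary over $B$, carrying
all the data of a geometric family. Suppose that they contain copies of the
same collar $C=\Sigma\times[0,1]$, with $\T$ acting on $\Sigma$, and that
identifying the collars gives closed geometric families $\mF_{ij}$ with total
spaces $U_i\cup_CU_j'$.

\begin{prop}\label{p:cut}
If $C^g=\emptyset$ for all $g\in\T^\circ$, then
$[\mF_{11}]+[\mF_{22}]=[\mF_{12}]+[\mF_{21}]$.
\end{prop}

\begin{proof}
Let $\B'$ and $\B''$ be the Bismut superconnections of
$\mF'=\mF_{11}+\mF_{22}$ and $\mF''=\mF_{12}+\mF_{21}$. Choose a smooth
function $\theta$ of the collar coordinate, equal to $0$ near the end
adjoining $U_i\setminus C$ and to $\pi/2$ near the other end. Over $C$ a
section of either family is a pair of sections. The rotation
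\[
\Phi=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\]
extends by $1$ over the rest of $U_1,U_2,U_2'$, and by $-1$ over the rest of
$U_1'$. This gives an equivariant unitary from the sections of $\mF'$ to those
of $\mF''$, and
\[
\Phi^{-1}\B''\Phi=\B'+\Theta,\qquad
\Theta=\big(c(d^Z\theta)+d^H\theta\big)
\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where $d^Z\theta$ and $d^H\theta$ are the vertical and horizontal parts of
$d\theta$. Apply Lemma \ref{l:def} to $\mF''+\mF'^{\,\op}$, with
$\B_s=(\B'+s\Theta)\oplus\B'^{\,\op}$. Condition (1) holds with $P=0$.

On $C$, the operator $(\B'+s\Theta)^2$ is a generalized Laplacian acting on
pairs of sections. Off the support of $d\theta$ it equals $\B'^2$. Its heat
kernel is therefore given up to $O(t^\infty)$ by patching the usual local
parametrices \cite[Ch. 2]{BGV}. In particular, for points $w,w'$ in the
support of $d\theta$ whose distance is bounded below, the kernel at $(w,w')$
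is $O(t^\infty)$, uniformly in $s$. The supertrace in (2) involves only the
pairs $(g^{-1}w,w)$ with $w$ in this support. As $g$ has no fixed point there,
the supertrace is $O(t^\infty)$.
\end{proof}

\subsection{Sphere bundles}\label{s22}

In this subsection we fix a component $Y_\alpha$ and omit the index $\alpha$.
Suppose that $N$ has rank $r>0$. Let $\mP\to Y$ be the bundle of unitary
frames adapted to $N=\bigoplus N_j$, with its connection. Its structure group
is $G=\prod_jU(\operatorname{rk}N_j)$, and $\T$ acts through the center of
$G$.

Let $F$ be the unit sphere in $\C^r\oplus\R$. Give it the $G$-equivariant
spin$^c$ structure which agrees with that of $\C^r$ at the north pole and
whose line bundle is the constant bundle $\det\C^r$. Put
\[
S=\mP\times_GF\longrightarrow Y\longrightarrow B.
\]
Lift $TX$ and $T^HY$ to $S$ by the connection of $\mP$. We equip $S\to B$ with
the lifted horizontal bundle, the orthogonal sum metric on $TX\oplus TF$, and
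the product spin$^c$ structure. For $g\in\T^\circ$, the set $S^g$ consists of
the two polar copies of $Y$.

Let $V$ be an ungraded $G$-equivariant Hermitian bundle on $F$ with an
invariant unitary connection. It induces a geometric bundle on $S$, also
written $V$. Let $D_F$ be the Dirac operator on
$\mH=C^\infty(F,\mS_F\otimes V)$. Its kernel is a graded representation
$\ind V$ of $G$, which induces a geometric bundle on $Y$.

\begin{prop}\label{p:sphere}
For every ungraded geometric bundle $\mu$ on $Y$,
\[
[S,\mu\otimes V]=[Y,\mu\otimes\ind V].
\]
\end{prop}

\begin{proof}
\emph{Step 1: separation of variables.}
Let $(e_a)$ be a local frame of $TY$, made of an orthonormal frame of $TX$ and
the lift of a frame of $TB$. Put $\bc^a=c(e_a)$ for vectors of the first kind
and $\bc^a=e^a\wedge$ for those of the second. Let $v_{ab}$ be the
$TF$-component of the bracket of the lifts of $e_a$ and $e_b$ to $S$. Up to
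sign, $v_{ab}$ is the vector field on $F$ generated by the curvature of $\mP$
at $(e_a,e_b)$. Hence it vanishes at the poles.

Let $\B^Y$ be the Bismut superconnection of $Y\to B$ twisted by the graded
bundle $\mu\otimes(\mP\times_G\mH)$. The Bismut superconnection of
$(S,\mu\otimes V)$ is the value at $s=1$ of
\begin{equation}\label{eq:split}
\B_s=\B^Y+D_F+s\Theta,\qquad
\Theta=\frac18\sum_{a,b}\bc^a\bc^bc(v_{ab}).
\end{equation}
Indeed, by the Koszul formula, the connection on $TX\oplus TF$ differs from
the direct sum connection only in the components
\[
\langle\nabla_{e_a}e_b,v\rangle=\tfrac12\langle v_{ab},v\rangle
\quad(e_b\in TX),\qquad
\langle\nabla_ve_a,e_b\rangle=-\tfrac12\langle v_{ab},v\rangle
\quad(e_a,e_b\in TX),
\]
where $v\in TF$. These give $\Theta_{[0]}$ and $\Theta_{[1]}$. The tensor $T$
acquires the component $-v_{ab}$, which gives $\Theta_{[2]}$. The mean
curvature term is unchanged because $G$ preserves the volume of $F$.

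The operator $D_F$ is odd and $G$-equivariant, so $[\B^Y,D_F]=0$. Its phase
identifies the even and odd parts of $(\ker D_F)^\perp\subset\mH$. On the
corresponding summand, $\B_0$ has the form required in Lemma \ref{l:def}(1),
with $P=|D_F|$. On the summand corresponding to $\ker D_F$, it is the Bismut
superconnection of $(Y,\mu\otimes\ind V)$. Thus condition (1) holds for
$(S,\mu\otimes V)+(Y,\mu\otimes\ind V)^{\op}$, the second family being left
undeformed. It remains to prove that, for $g\in\T^\circ$,
\begin{equation}\label{eq:est}
\Str\big[g\Theta_te^{-\B_{s,t}^2}\big]=O(\sqrt t)
\quad\text{uniformly on }[0,1]\times B.
\end{equation}

\emph{Step 2: the curvature.}
Let $\mC=\Lambda T^*B\,\widehat\otimes\,C(TX)$, and let $\mC_k$ be spanned by
the products of at most $k$ of the $\bc^a$. Write $\bc:\Lambda T^*Y\to\mC$ for
the quantization map. We use the following facts from
\cite[\S\S10.2--10.3]{BGV}. There is a connection $\nabla$ on
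$\Lambda T^*B\,\widehat\otimes\,\mS_X$, differing from the product connection
by a $1$-form with values in $\mC_2^{\mathrm{even}}$, and a torsion-free
connection on $T^*Y$, for which $\bc$ is parallel. After twisting $\nabla$,
one has
\begin{equation}\label{eq:lich}
\B^Y=\sum_a\bc^a\nabla_{e_a},\qquad
(\B^Y)^2=\Delta_X+\frac{\mathrm{scal}_X}4
+\frac12\sum_{a,b}\bc^a\bc^bR^{\mu\otimes\mH}(e_a,e_b),
\end{equation}
where $\Delta_X$ is the Bochner Laplacian of $\nabla$ along $X$. These
algebraic identities do not require the twisting bundle to have finite rank.
From \eqref{eq:split},
\begin{equation}\label{eq:square}
\B_s^2=(\B^Y)^2+(D_F+s\Theta)^2+s[\B^Y,\Theta].
\end{equation}

We have $\Theta=\bc(\vartheta)$, where the $2$-form $\vartheta$ is the image
of the curvature of $\mP$ under a $G$-equivariant linear map
$\operatorname{Lie}(G)\to\End\mH$. Therefore
\begin{equation}\label{eq:comm}
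[\B^Y,\Theta]=\sum_a\bc^a\bc(\nabla_{e_a}\vartheta)
+\sum_{e_a\in TX}[\bc^a,\Theta]\nabla_{e_a}.
\end{equation}
The part of the first sum which is cubic in the $\bc^a$ is
$\bc(d^\nabla\vartheta)$. It is zero by the Bianchi identity. So the first sum
and the coefficients $[\bc^a,\Theta]$ are linear in the $\bc^b$, and they
vanish at the poles.

\emph{Step 3: degrees.}
Fix $y\in Y$ and a pole $o\in F$. Take normal coordinates $x$ on $X$ at $y$
and $z$ on $F$ at $o$, and put $w=(x,z)$. Trivialize $\mP$, $\mu$ and
$(\Lambda T^*B\,\widehat\otimes\,\mS_X,\nabla)$ by parallel transport along
rays from $y$, and $\mS_F\otimes V$ along rays from $o$. Our fiberwise
operators become differential operators with coefficients in
$\mC\,\widehat\otimes\,\mR$, where $\mC$ is taken at $y$ and
$\mR=\End(\mu_y\otimes(\mS_F\otimes V)_o)$.

Say that a term $q\,w^\gamma\partial_w^{\gamma'}$ with
$q\in\mC_k\,\widehat\otimes\,\mR$ has \emph{degree} at most
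$k+|\gamma'|-|\gamma|$. Bounds on the degree of an operator refer to all terms
of its Taylor expansion, and they add under composition. The group $G$ acts
linearly on $z$ and by constant matrices on the bundle, so its Lie algebra
acts in degree $\le0$. The operators $\nabla_{e_a}$ for $e_a\in TX$, $D_F$ and
$\Theta$ have coefficients in $\mC^{\mathrm{even}}\,\widehat\otimes\,\mR$.
They have degree $\le1$, because the connection form along $X$ is $O(|x|)$ and
$v_{ab}=O(|z|)$. By \eqref{eq:lich}, the first two terms of \eqref{eq:square}
have degree $\le2$ and coefficients in
$\mC^{\mathrm{even}}\,\widehat\otimes\,\mR$. By \eqref{eq:comm}, the third has
degree $\le1$.

Give the Taylor coefficient of $w^\gamma\partial_w^{\gamma'}$ in $\B_s^2$ the
\emph{weight} $2+|\gamma|-|\gamma'|$, and that of $w^\gamma$ in $\Theta$ the
weight $1+|\gamma|$. We have shown that a coefficient of weight $k$ lies in
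\begin{equation}\label{eq:weight}
(\mC_k^{\mathrm{even}}+\mC_{k-1})\,\widehat\otimes\,\mR\ \subset\
\mC_{2\lfloor k/2\rfloor}\,\widehat\otimes\,\mR.
\end{equation}

\emph{Step 4: the heat expansion.}
Let $n=\dim X$. Up to $O(t^\infty)$, only neighborhoods of the poles
contribute to $\Str[g\Theta e^{-t\B_s^2}]$. Taking kernels with respect to
$dx\,dz$, we have, uniformly in $y$ and $s$,
\begin{equation}\label{eq:heat}
\int_{|z|<\var}\big(g\Theta e^{-t\B_s^2}\big)\big((0,z),(0,z)\big)\,dz
\ \sim\ t^{-n/2}\sum_{j\ge0}t^j\,g\,a_j.
\end{equation}
This is the usual fixed point expansion (cf. \cite[Ch. 6]{BGV}). One inserts
the heat kernel expansion of the generalized Laplacian $\B_s^2$ and applies
Laplace's method in $z$, which is possible since $1-g$ is invertible on
$\C^r$. The transport equations for the heat coefficients show that $a_j$ is a
noncommutative polynomial in the Taylor coefficients of $\B_s^2$ and $\Theta$,
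with scalar coefficients depending on $g$.

This polynomial is homogeneous of weight $2j+1$. Indeed, substitute
$w\mapsto uw$, and multiply $\B_s^2$ by $u^2$ and $\Theta$ by $u$. A
coefficient of weight $k$ is multiplied by $u^k$. The left side $I(t)$ of
\eqref{eq:heat} becomes $u^{n+1}I(u^2t)$ up to $O(t^\infty)$, so $a_j$ is
multiplied by $u^{2j+1}$.

It follows from \eqref{eq:weight} that
$g\,a_j\in\mC_{2j}\,\widehat\otimes\,\mR$. The supertrace kills every monomial
that does not contain all $n$ Clifford generators of $TX$. Hence $g\,a_j$
contributes in form degree $p$ only if $n+p\le2j$, and
\[
\Str\big[g\Theta_te^{-\B_{s,t}^2}\big]_{[p]}
=t^{(1-p)/2}\Str\big[g\Theta e^{-t\B_s^2}\big]_{[p]}
=t^{(1-p)/2}\,O(t^{p/2}).
\]
This is \eqref{eq:est}.
\end{proof}

\subsection{The direct image}\label{s23}

Let $\mu$ be an ungraded geometric bundle on $Y_\alpha$. We construct its
Atiyah-Hirzebruch direct image $\iota_*\mu$ on $W$. If $N_\alpha=0$, this is
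extension by zero.

Otherwise let $V_-=F\times\Lambda^{\mathrm{odd}}(\C^r)^*$. Let $V_+$ be equal
to $\Lambda^{\mathrm{even}}(\C^r)^*$ near the north pole, and glued to $V_-$
away from that pole by Clifford multiplication with $z/|z|$. Choose invariant
unitary connections on $V_\pm$ which agree outside a ball of small radius
$\var$ about the north pole. Apply the Atiyah-Bott formula \cite{AB68} to
$V_+-V_-$ and a generic $h\in G$. The north pole contributes
$\det(1-h^{-1})/\det(1-h^{-1})=1$ and the south pole contributes $0$. Thus
\begin{equation}\label{eq:bott}
\ind V_+-\ind V_-=1\quad\text{in }R(G).
\end{equation}

Choose a geometric bundle $\nu$ such that
$(\mu\otimes\Lambda^{\mathrm{odd}}N_\alpha^*)\oplus\nu$ is equivariantly
isomorphic to $Y_\alpha\times M$ for a representation $M$. On $S$ put
$\zeta_\pm=(\mu\otimes V_\pm)\oplus\nu$. Let $U_\alpha$ be the disc bundle of
radius $2\var$ in $N_\alpha$. The fiberwise exponential maps identify it with
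a neighborhood of $Y_\alpha$ in $W$, and with a neighborhood of the north
polar section in $S$. Let $\xi_-=W\times M$, with an invariant metric and
connection extending those of $\zeta_-|_{U_\alpha}$. Let $\xi_+$ be equal to
$\zeta_+$ on $U_\alpha$, and to $\xi_-$ outside the disc bundle of radius
$\var$. Put $\iota_*\mu=\xi_+-\xi_-$. Its class in $K^0_\T(W)$ is the image of
$\mu$ under the Thom isomorphism followed by extension by zero, and
\begin{equation}\label{eq:res}
\iota_*\mu|_{Y_\alpha}=\lambda_{-1}(N_\alpha^*)\otimes\mu,\qquad
\iota_*\mu|_{Y\setminus Y_\alpha}=0
\end{equation}
in the Grothendieck rings of geometric bundles.

\begin{thm}\label{t:emb}
In $\mK$ we have $[W,\iota_*\mu]=[Y_\alpha,\mu]$.
\end{thm}

\begin{proof}
We may assume $N_\alpha\ne0$. The two equivariant spin$^c$ structures on
$U_\alpha$, coming from $W$ and from $S$, agree on $Y_\alpha$ and can thus be
identified. Along $Y_\alpha$ the metrics, the horizontal bundles and the
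connections on $L$ agree. So do the connections on the vertical tangent
bundle, both being $\nabla^{TX_\alpha}\oplus\nabla^{N_\alpha}$.

Using a cut-off function, deform the data on $W$ linearly until they equal
those of $S$ on $U_\alpha$. The restriction of $\nabla^{TZ}$ to $Y$ stays
constant, since the Koszul formula is affine in the first derivatives of the
data when their values are fixed. So the integrand in \eqref{eq:var} contains
no $ds$, and $[W,\xi_\pm]$ is unchanged by Lemma \ref{l:var}.

Now apply Proposition \ref{p:cut}. Take $U_1=(U_\alpha,\zeta_+)$ and
$U_2=(U_\alpha,\zeta_-)$, and let $U_1'$ and $U_2'$ be the complements of the
open $\var$-disc bundle in $W$ and in $S$. Together with Proposition
\ref{p:sphere} and \eqref{eq:bott}, this gives
\[
[W,\xi_+]-[W,\xi_-]=[S,\zeta_+]-[S,\zeta_-]
=[Y_\alpha,\mu\otimes(\ind V_+-\ind V_-)]=[Y_\alpha,\mu].\qedhere
\]
\end{proof}

\section{Localization}\label{s3}

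We construct $\chi'$ in Section \ref{s31}, by Segal's argument
\cite[\S4]{Se68}, and finish the proof in Section \ref{s32}.

\subsection{The multiplier}\label{s31}

Let $W_0$ be the complement in $W$ of an open invariant tubular neighborhood
of $Y$. By the slice theorem, $W_0$ is covered by finitely many closed
invariant sets $C_i$, each admitting an equivariant map to an orbit $\T/H_i$
in $W_0$. No $H_i$ meets $\T^\circ$. Choose finitely many weights $\beta_{ik}$
with $H_i=\bigcap_k\ker\beta_{ik}$, and set
\begin{equation}\label{eq:chi}
\chi'=\prod_i\sum_k(2-\beta_{ik}-\beta_{ik}^{-1}).
\end{equation}
The $i$-th factor equals $\sum_k|1-\beta_{ik}|^2$, so it vanishes exactly on
$H_i$. Hence $\chi'$ has no zero on $\T^\circ$.

\begin{lemma}\label{l:segal}
Every element of $\chi'K^0_\T(W)$ is an integer combination of classes of
direct images $\iota_*\mu$.
\end{lemma}

\begin{proof}
The $i$-th factor is zero in $R(H_i)=K^0_\T(\T/H_i)$, hence in $K^0_\T(C_i)$.
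It therefore lifts to $K^0_\T(W_0,C_i)$. The product of these lifts lies in
$K^0_\T(W_0,W_0)=0$. So every element of $\chi'K^0_\T(W)$ restricts to zero on
$W_0$, and comes from $K^0_\T(W,W_0)$. By the Thom isomorphism
\cite[\S3]{Se68}, this last group is $\bigoplus_\alpha K^0_\T(Y_\alpha)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s32}

For a geometric bundle $E$ on $W$, consider the defect
\[
\delta(E)=\chi_0[W,E]-\sum_\alpha\frac{\chi_0}{\chi_\alpha}
[Y_\alpha,\mE_\alpha\otimes E|_{Y_\alpha}]\in\mK.
\]
By \eqref{eq:td} and Definition \ref{d:null}, for $g\in\T^\circ$ we have the
equality of forms
\[
\td_g(TX_\alpha)\ch_g(\mE_\alpha)=\chi_\alpha(g)\td_g(TZ)
\quad\text{on }Y_\alpha.
\]
Vary the metric and connection of $E$ in the family which represents
$\delta(E)$. By this equality, the contributions of $W$ and of the $Y_\alpha$
to \eqref{eq:var} cancel. So Lemma \ref{l:var} shows that $\delta$ descends to
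an $R(\T)$-linear map $K^0_\T(W)\to\mK$.

For $\mu$ on $Y_\alpha$, Theorem \ref{t:emb} and \eqref{eq:res} give
\[
\delta(\iota_*\mu)=\frac{\chi_0}{\chi_\alpha}\big[Y_\alpha,
\big(\chi_\alpha-\lambda_{-1}(N_\alpha^*)\otimes\mE_\alpha\big)
\otimes\mu\big]=0,
\]
because the bundle in brackets is null. By Lemma \ref{l:segal},
$[\mG]=\delta(\chi'E)=0$. The theorem follows from \eqref{eq:zero}. \qed

\begin{rem}\label{r:chi}
In \cite[\S3.2]{LM26} the multiplier is chosen so that the formula holds at a
given $g$. The particular choice \eqref{eq:chi} is no restriction, for the
following reason. Let $\mG''$ be the family \eqref{eq:G} formed with any
$\chi''\in R(\T)$, and let $\mA$ be a perturbation of it. Suppose that
$\tilde\eta_g(\mG'',\mA)\equiv\ch_g(x)$ at one point $g=g_0$ whose coordinates
are algebraically independent over $\Q$. Then this holds on all of $\T^\circ$,
with the same $x$. Indeed, $\chi'[\mG'']=0$, so
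$\chi'(g)\tilde\eta_g(\mG'',\mA)\equiv\ch_g(y)$ on $\T^\circ$ for some $y$.
The class $\ch_g(y-\chi'x)$ is a Laurent polynomial in $g$ with coefficients
in $H^\bullet(B,\Q)$. It vanishes at $g_0\in\T^\circ$, hence identically, and
we divide by $\chi'(g)$.

On the other hand, a multiplier which merely makes the index vanish need not
suffice. Let $B$ be a point, and let $\T=S^1$ act on $W=S^1\sqcup S^1$ by
rotating one circle and fixing the other. For $E=\C$ and $\chi'=\chi_0=1$, the
index lies in $K^1_\T(\mathrm{pt})=0$. But the $\eta$-invariant is
$(1-g^{\pm1})^{-1}$ modulo $R(\T)$.
\end{rem}

\appendix
\section{The geometric inverses of Liu and Ma}\label{sA}

We recall the construction of \cite{LM20} and \cite[\S3.1]{LM26}, and check
that it satisfies Definition \ref{d:null}. Since null bundles form an ideal,
it suffices to treat one summand $N_{\alpha,j}$ and then take the product over
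$j$. Let this summand have rank $r$ and weight $\beta$, and let $N'$ be its
dual with the action forgotten. Define geometric bundles $P_l$ by
\[
\gamma(u)=\sum_{i=0}^r\Lambda^iN'\,u^i(1-u)^{r-i},\qquad
\gamma(u)^{-1}=\sum_{l\ge0}P_lu^l.
\]
For $\mN\ge0$ put
\begin{equation}\label{eq:inv}
\mE=\beta^r\sum_{l=0}^{\mN}(-1)^l(\beta-1)^{\mN-l}P_l,\qquad
\chi=(\beta-1)^{r+\mN}.
\end{equation}
One may multiply both by a monomial to make $\chi$ a polynomial. The condition
on $\mN$ in \cite{LM26} is that $P_l$ vanish in differential K-theory for all
$l>\mN$. By the definition of that group, this says that these $P_l$ are null.

\begin{lemma}
The bundle $P_l$ is null for all large $l$. If $P_l$ is null for all $l>\mN$,
then $\lambda_{-1}(N_{\alpha,j}^*)\otimes\mE-\chi$ is null.
\end{lemma}

\begin{proof}
By \cite{NR61}, $N'$ with its metric and connection is a pull-back of the
tautological bundle on a complex Grassmannian. It is enough to prove the first
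assertion there. If $\Omega$ is the normalized curvature, then
$\ch\gamma(u)=\det(1+u(e^\Omega-1))$. So the form $\ch P_l$ has no component
of degree less than $2l$, and it is zero for large $l$. The K-theory of the
Grassmannian is torsion-free, so the two halves of $P_l$ are then stably
isomorphic. The Chern-Simons form of such an isomorphism is closed and of odd
degree, hence exact.

For the second assertion, $\gamma(u)\sum_{l\le\mN}P_lu^l-1$ is a polynomial
$\sum_kq_ku^k$ of degree at most $r+\mN$. It equals
$-\gamma(u)\sum_{l>\mN}P_lu^l$, so each $q_k$ is null. Substituting
$u=(1-\beta)^{-1}$ and clearing denominators gives
\[
\lambda_{-1}(N_{\alpha,j}^*)\otimes\mE-\chi
=\sum_{k\le r+\mN}(-1)^k(\beta-1)^{r+\mN-k}q_k,
\]
which is null.
\end{proof}

\end{document}
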